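\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcorollary}[lthm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sC}{\mathscr{C}}
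\newcommand{\ul}{{\underline{\ell}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\length}{length}

\title{Weak approximation for zero-cycles on abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G12; Secondary 11G10, 11G18, 11R23, 14C25}
\keywords{Zero-cycles, Brauer--Manin obstruction, Heegner points, Selmer groups, Kummer varieties.}

\begin{document}

\begin{abstract}
Let $A/\Q$ be an abelian variety of dimension $g$ whose endomorphism algebra is a product of totally real fields of total degree $g$, for example a newform quotient of $J_0(N)$. We prove the $p$-primary part of the local-global conjecture of Colliot-Th\'el\`ene--Sansuc and Kato--Saito for the Albanese kernel of $A$ and for the Kummer variety of $A$, provided that $p>2g+1$, or that $A$ is a Jacobian and $p>g$. In particular, the conjecture holds away from $2$ for the Kummer K3 surface of every such Jacobian of dimension two. Nothing is assumed about ranks, Tate--Shafarevich groups, reduction types or residual representations. The global zero-cycles are built from points with prescribed localizations over tamely ramified anticyclotomic extensions of a CM field.
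\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$. We show that the Brauer--Manin obstruction accounts for the $p$-primary failure of weak approximation in the Albanese kernel of an abelian variety with real multiplication, once $p$ exceeds a linear bound in the dimension. For a smooth projective variety $Y/\Q$, consider the complex
\begin{equation}\label{eq:E}\tag{E$_p$}
\CH_0(Y)^\wedge\longrightarrow\prod_{v<\infty}\CH_0(Y_{\Q_v})^\wedge\longrightarrow\Hom(\Br(Y)\{p\},\Q/\Z),
\end{equation}
where $\wedge$ denotes $p$-adic completion. Its exactness is the $p$-part of a conjecture of Colliot-Th\'el\`ene--Sansuc \cite{CTS} and Kato--Saito \cite{KS}, called Conjecture (E) in \cite{Wit}.

For curves, the conjecture follows from the finiteness of the Tate--Shafarevich group \cite{Saito,CT}. Harpaz--Wittenberg proved a fibration theorem for it when the generic fibre is rationally connected \cite{HW}. Liang \cite{Liang} and Ieronymou \cite{Ier} obtained approximation theorems for rationally connected varieties and for K3 surfaces, respectively, assuming the corresponding conjecture on rational points. Much less is known unconditionally when $H^2(Y,\mathcal O_Y)\ne0$. For products of elliptic curves, Gazaki--Hiranouchi \cite{GH} and Gazaki \cite{Gaz} found primes $p$ at which the local Albanese kernels are $p$-divisible, so that there is nothing to approximate. Gazaki, with computations by Koutsianas, also constructed the required global cycles on squares of certain CM elliptic curves, starting from a suitable rational point \cite{Gaz}; see also \cite{Wills}. Gazaki--Love transferred these examples to Kummer surfaces, in response to the question of whether any unconditional evidence exists for K3 surfaces \cite{GL}. These results concern products of elliptic curves up to isogeny. Our results include absolutely simple abelian varieties and require no rational point as input.

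Let $A/\Q$ be an abelian variety of dimension $g\ge2$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(\textbf{RM})] $\TT:=\End_\Q(A)\otimes\Q$ is a product of totally real fields, and $\dim_\Q\TT=g$.
\item[(\textbf{dim})] Either $p>2g+1$, or $A$ is the Jacobian of a curve over $\Q$ and $p>g$.
\end{itemize}
By \cite{Ribet,KW}, (\textbf{RM}) means that $A$ is isogenous to a product of pairwise non-isogenous varieties $A_f$, where each $f$ is a newform of weight two and trivial character. Write $T(A_k)\subset\CH_0(A_k)$ for the group of classes of degree zero with trivial Albanese image.

\begin{lthm}[Theorem \ref{thm:main}]\label{thmA}
Under \textup{(\textbf{RM})} and \textup{(\textbf{dim})}, the complex
\[
T(A)^\wedge\longrightarrow\prod_{v<\infty}T(A_{\Q_v})^\wedge\longrightarrow\Hom(\Br(A)\{p\},\Q/\Z)
\]
is exact.
\end{lthm}

The Kummer variety of $A$ is the quotient by $\pm1$ of the blow-up of $A$ along $A[2]$.

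\begin{lthm}[Theorem \ref{thm:app}]\label{thmB}
Under \textup{(\textbf{RM})} and \textup{(\textbf{dim})}, the complex \eqref{eq:E} is exact for the Kummer variety of $A$. It is exact for $A$ itself if the $p$-primary Tate--Shafarevich group of $A/\Q$ is finite.
\end{lthm}

The finiteness is known when each $f$ has analytic rank at most one \cite{KL}. For Jacobians of dimension two, (\textbf{dim}) holds at every odd prime, and we obtain the following.

\begin{lcorollary}
Let $A$ be the Jacobian of a curve of genus two over $\Q$, with $\End_\Q(A)\otimes\Q$ a real quadratic field or $\Q\times\Q$. Then \eqref{eq:E} is exact for the Kummer K3 surface of $A$ at every odd prime $p$.
\end{lcorollary}

We prove nothing at $p=2$, at the other primes excluded by (\textbf{dim}), or when $A$ has a repeated isogeny factor.

The Albanese kernel is spanned by norms of Pontryagin products of points over finite extensions, so the problem is to produce points with prescribed localizations. We pass to a CM field $K$ and twist $A$ by a ring class character of order prime to $p$, chosen by the theorem of Cornut--Vatsal so that the twist has minimal analytic rank. The twist also removes the need for hypotheses on $A[p]$. We then construct a cohomology class with the given localizations (\S\ref{sec:selmer}), and choose a tamely ramified anticyclotomic $p$-extension of $K$ along which this class deforms to high order (\S\ref{sec:deform}). Heegner points make the Mordell--Weil rank over a suitable layer so large that a multiple of the deformed class must come from a point (\S\ref{sec:main}).

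Several ingredients have precedents. \c{C}iperiani--Wiles \cite{CW} used Heegner points in anticyclotomic towers to show that Selmer classes come from points. In \S\ref{sec:selmer} we adapt the doubling method of Khare--Larsen--Ramakrishna \cite{KLR,FKP} and the rank-lowering method of Mazur--Rubin \cite{MR}, using ultraproducts as Sweeting does in \cite{Sw}. In \S\ref{sec:deform} we control an obstruction through its top-order differences, an idea that occurs in Smith's work \cite{Smith}; the estimate that we need is due to Babai--Nisan--Szegedy \cite{BNS}.

\section{Preliminaries}
From now on, Chow groups are tensored with $\Z_{(p)}$. Let $S_0$ consist of $p$ and the primes of bad reduction of $A$, and put $\Omega=\Q(A[p^\infty])\supset\Q(\mu_{p^\infty})$. We write $\delta$ for Kummer maps, $E^*$ for the Cartier dual of a finite module $E$, and $\length$ for length over $\Z_p$. For local and global duality we refer to \cite[Chapters VII and VIII]{NSW}.

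\subsection{Symbols}
Let $k$ be a field of characteristic zero, and give $\CH_0(A_k)$ the Pontryagin product. For $P\in A(k)$ set
\[
\gamma_P=[P]-[0],\qquad \lambda(P)=\sum_{i=1}^g\frac{(-1)^{i-1}}{i}\gamma_P^i .
\]
With rational coefficients, the next lemma goes back to Bloch \cite{Bloch}.

\begin{lemma}\label{lem:log}
Any product of $g+1$ classes $\gamma_P$ vanishes. The map $\lambda$ is additive and $[P]=\sum_{r=0}^g\lambda(P)^r/r!$. For $L/k$ finite and $P\in A(L)$, we have $N_{L/k}\lambda(P)=\lambda(\Tr_{L/k}P)$.
\end{lemma}
\begin{proof}
The second sentence is a formal consequence of the first.

Suppose that $p>2g+1$. By \cite[\S\S4--5]{Fourier}, the Fourier transform $\CH(A_k)\to\CH(A^\vee_k)$ is defined and bijective once $(2g+1)!$ is inverted, and it takes Pontryagin products to intersection products. It commutes with norms and sends $[P]$ to the exponential of the divisor class on $A^\vee$ defined by $P$. Both remaining claims follow.

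Now let $A$ be the Jacobian of $\sC$, with $p>g$. We may make field extensions of degree prime to $p$, since restriction is then injective. As $p\nmid 2g-2$, we may embed $\sC$ in $A$ by a rational point $o$. As $p\nmid g!$, any given point of $A$ becomes a sum of points of $\sC$ after such an extension. The finite flat maps $\sC^{(i)}\times\sC^{(g+1-i)}\to\sC^{(g+1)}$ define a correspondence from $\sC^{(g+1)}$ to $A$ that sends a geometric point $x_0+\dots+x_g$ to the cycle $\prod\gamma_{x_i}$. It kills divisors containing $o$. Every complete linear system of degree $g+1$ is a projective space containing such a divisor, which proves the first claim. Finally, write $\lambda(P)=\sum c_m[mP]$. The composite
\[
A(k)\subset\CH_0(\sC_k)\longrightarrow\CH_0(A_k)\xrightarrow{\ \sum c_m[m]_*\ }\CH_0(A_k)
\]
is additive and agrees with $\lambda$ on points of $\sC$. It therefore equals $\lambda$, and it commutes with norms.
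\end{proof}

For $r\ge2$ and $P_1,\dots,P_r\in A(L)$, define the symbol
\[
\{P_1,\dots,P_r\}_{L/k}=N_{L/k}\bigl(\lambda(P_1)\cdots\lambda(P_r)\bigr)\in T(A_k),
\]
abbreviated to $\{P\}^r_{L/k}$ when all entries equal $P$. Symbols are multilinear and satisfy the projection formula. Applying Lemma \ref{lem:log} to closed points gives
\begin{equation}\label{eq:decomp}
\CH_0(A_k)=\Z_{(p)}[0]\oplus\lambda\bigl(A(k)\otimes\Z_{(p)}\bigr)\oplus T(A_k),
\end{equation}
and shows that $T(A_k)$ is spanned by the $\{P\}^r_{L/k}$ with $2\le r\le g$.

\begin{lemma}\label{lem:good}
If $v\notin S_0$, then $T(A_{\Q_v})$ is $p$-divisible.
\end{lemma}
\begin{proof}
We argue as in \cite{RS}. Given a symbol, $P_1$ becomes divisible by $p$ in an unramified extension, and $P_2$ is a trace from that extension by Lang's theorem. Now use the projection formula.
\end{proof}

\subsection{Brauer classes}
Let $\beta:A[p^m]\times A[p^m]\to\mu_{p^m}$ be bilinear and $G_\Q$-equivariant. Applying $\beta$ to the cup square of the torsor $[p^m]:A\to A$ gives a class $b_\beta\in\Br(A)$, whose value at a point $P$ is $\beta(\delta P\cup\delta P)$. This is quadratic in $P$. Hence, for $L/\Q_v$ finite,
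\begin{equation}\label{eq:eval}
\bigl\langle\{P\}^2_{L/\Q_v},b_\beta\bigr\rangle=2\inv_L\beta(\delta P\cup\delta P),\qquad \bigl\langle\{P\}^r_{L/\Q_v},b_\beta\bigr\rangle=0\quad(r\ge3).
\end{equation}

\begin{lemma}\label{lem:n0}
There is $n_0\ge1$ such that $p^{n_0}\inv_L\beta(\delta P\cup\delta P)=0$ for all $m,\beta,v,L$ and $P$.
\end{lemma}
\begin{proof}
The forms $\beta$ make up $H^0(\Q,\Hom(T_pA,T_pA^\vee)\otimes\Q_p/\Z_p)$. By Faltings' theorem, $\Hom(A,A^\vee)\otimes\Q_p/\Z_p$ has finite index in this group. It contributes zero, because the local Kummer images of $A$ and $A^\vee$ are orthogonal.
\end{proof}

\begin{remark}
The local groups in Theorem \ref{thmA} need not vanish. If $A$ has split toric reduction at $v\ne p$ and $A[p]\subset A(\Q_v)$, then \eqref{eq:eval}, for an alternating form over $\Q_v$ that is non-zero on $\mu_p^g\subset A[p]$, is a non-trivial combination of Hilbert symbols.
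\end{remark}

Until the end of \S\ref{sec:points}, we fix finitely many primes $v_j\in S_0$, finite extensions $k_j/\Q_{v_j}$ and points $P_j\in A(k_j)$, with repetitions allowed, such that
\begin{itemize}
\item[(\textbf{rec})] $\sum_j\inv_{k_j}\beta(\delta P_j\cup\delta P_j)=0$ for every $m$ and every $G_\Q$-equivariant $\beta$.
\end{itemize}

\section{CM points and a twist of minimal rank}
\subsection{The CM field}
Choose a prime $q\equiv3\pmod 4$ outside $S_0$ such that $p$ is a square modulo $q$, $q$ is unramified in $\TT$, and $q\nmid\#\GL_{2g}(\FF_p)$.

\begin{lemma}\label{lem:fields}
There are a totally real field $F$ and a totally imaginary quadratic extension $K/F$ such that:
\begin{itemize}
\item[i)] $[F:\Q]$ is odd, $K\cap\Omega=\Q$, and $F$ lies in a totally real solvable Galois extension of $\Q$ disjoint from $\Omega$;
\item[ii)] the places of $F$ above $S_0\cup\{q\}$ split in $K$, except that for each $j$ there are two inert places $w$ with $F_w\cong k_j$, all these places being distinct;
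\item[iii)] $F$ has a prime $\fq$ with $F_\fq=\Q_q$.
\end{itemize}
\end{lemma}
\begin{proof}
Finitely many local Galois extensions can be realized by a solvable global extension disjoint from a given number field \cite[Lemma 4.1.2]{CHT}. The field $\Omega$ has only finitely many cyclic subfields of prime degree. So there is a totally real solvable Galois extension $F_1/\Q$, with group $\Gamma$, that is disjoint from $\Omega$ and whose completions contain the $k_j$.

Let $l$ be a large prime. By the Grunwald--Wang theorem, $F_1$ has a cyclic extension of degree $l$ that is split above $S_0\cup\{q\}$ and is ramified at exactly one of the places above some rational prime totally split in $F_1$. Its Galois closure $F_2$ is totally real, with group $\FF_l[\Gamma]\rtimes\Gamma$. It is disjoint from $\Omega$, since $l$ does not divide the order of $\Gal(\Omega/\Q)$. Put $F=F_2^\Gamma$.

For $v\in S_0\cup\{q\}$, a decomposition group $D$ may be taken inside $\Gamma$. The places of $F$ above $v$ then correspond to the $D$-orbits on $\FF_l[\Gamma]$, and their completions to the stabilizers. The zero vector gives (iii). A subgroup $D'\subset D$ is the stabilizer of each of the $l-1$ non-zero multiples of $\sum_{\sigma\in D'}\sigma$, and these lie in distinct orbits. So there are enough places for (ii). Choose $K$ by weak approximation, requiring also that it ramify at a prime not above $S_0\cup\{q\}$. Then $K\not\subset F\Omega$, which completes (i).
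\end{proof}

Let $\eta$ be the quadratic character of $K/F$, and fix a complex conjugation $\tau\in G_F$. An abelian extension of $K$ is \emph{anticyclotomic} if it is Galois over $F$ and $\tau$ acts on its group by inversion. Let $K^{\rm odd}$ be the union of the anticyclotomic extensions of odd degree. All elements of $\Gal(K^{\rm odd}/F)$ that are non-trivial on $K$ are conjugate. For each place $w$ of $F$ that does not split in $K$, we may therefore choose the decomposition group $D_w\subset G_F$ so that
\begin{equation}\label{eq:Dw}
\text{the image of $D_w$ in $\Gal(K^{\rm odd}/F)$ contains $\tau$.}
\end{equation}

\subsection{Heegner points}
Let $\chi\ne1$ be a ring class character of $K$ of $q$-power order. Let $K_\chi$ be the field that it cuts out, and $\zeta$ a generator of its image. Make $G_K$ act on $\Z[\zeta]$ through $\chi$, and $\tau$ by complex conjugation. The twist
\[
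B=A\otimes\Z[\zeta]
\]
is an abelian variety over $F$, of dimension $g_B=g\,[\Q(\zeta):\Q]$. By the choice of $q$ and $K$,
\begin{equation}\label{eq:product}
\Gal(K_\chi\Omega/F)=\Gal(K_\chi/F)\times\Gal(\Omega/\Q).
\end{equation}
Thus $T_pB\otimes\Qpb$ is an orthogonal sum of $g_B/2$ pairwise non-isomorphic irreducible symplectic representations $W_i$ of $G_F$. Each is the tensor product of a two-dimensional constituent of $T_pA\otimes\Qpb$ with the induction of a conjugate of $\chi$. Write $a_\ell\in\TT$ for the trace of Frobenius on $A$ at a prime $\ell$ of $F$.

\begin{proposition}\label{prop:heegner}
We can choose $\chi$, of $\fq$-power conductor, and a finite set $S$ of places of $F$ with the following properties.
\begin{itemize}
\item[i)] The Bloch--Kato Selmer group $H^1_f(F,W_i)$ has dimension one for every $i$.
\item[ii)] For each of the $g_B$ homomorphisms $\jmath:\TT\otimes\Q(\zeta)\to\Qpb$ there is $y\in B(K)$, with non-zero $\jmath$-component, such that the following holds. Let $\mathfrak L$ be a finite set of primes $\ell=\mathfrak l\bar{\mathfrak l}$ outside $S$ that split in $K$, and let $L/K$ be a finite anticyclotomic $p$-extension unramified outside $\mathfrak L$. Then there are $y_L\in B(L)$ and an integer $u\ge1$ with
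\[
u\Tr_{L/K}y_L=\prod_{\ell\in\mathfrak L}\bigl(a_\ell-\chi(\mathfrak l)-\chi(\mathfrak l)^{-1}\bigr)\,y\quad\text{in }B(K)\otimes\Q .
\]
\end{itemize}
\end{proposition}
\begin{proof}
Let $A_f$ be a factor of $A$. Solvable base change and descent \cite[Lemma 1.4]{BLGHT} attach to $A_f/F$ a cuspidal representation $\pi$ of parallel weight two and trivial central character. Its conductor $\mathfrak N$, the discriminant of $K/F$, and $\fq$ are pairwise coprime. The inert primes dividing $\mathfrak N$ come in pairs with equal exponents. So the sign of $L(\pi,\chi,s)$ is $(-1)^{[F:\Q]}\eta(\mathfrak N)=-1$ for every $\chi$ of $\fq$-power conductor.

Under these conditions, \cite[Theorem 1.5]{CV} provides, for every large $m$, a character $\chi$ of conductor $\fq^m$ that is trivial on the torsion subgroup of $\Gal(K[\fq^\infty]/K)$ and has $L'(\pi,\chi,1/2)\ne0$. By the Gross--Zagier formula \cite[Theorem 1.2]{YZZ}, some CM point on a Shimura curve parametrizing $A_f/F$ then has non-zero $\chi$-component. Since $F_\fq=\Q_q$, the quotient of $\Gal(K[\fq^\infty]/K)$ by its torsion is $\Z_q$, and its characters of conductor $\fq^m$ all have the same order. They are conjugate over the coefficient field of $f$, in which $q$ is unramified. Non-vanishing of a component of a point is preserved by conjugating the coefficients. Hence a single $\chi$ of large conductor works for all $f$ and all $\jmath$.

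By \cite[Theorem 3.2]{Nek}, such non-vanishing implies that the corresponding component of the Mordell--Weil group has rank one and that of the Tate--Shafarevich group is finite, provided $A_f$ does not acquire complex multiplication over a quadratic extension of $F$ inside $K_\chi$. This proviso holds by \eqref{eq:product}, so (i) follows from Shapiro's lemma.

For (ii), let $S$ contain the primes dividing the levels and conductors of the chosen CM points. Take the CM point whose conductor is multiplied by $\prod_{\ell\in\mathfrak L}\ell$, let $z\in A(LK_\chi)$ be the trace of its image, and put $y_L=\sum_{\sigma\in\Gal(LK_\chi/L)}\sigma z\otimes\chi(\sigma)$. The stated formula is the distribution relation at split primes \cite[\S6]{CV}, with $u$ a unit index.
\end{proof}

We fix $\chi$, and enlarge $S$ to contain the places above $S_0\cup\{q,\infty\}$ and those ramified in $K$.

\section{Local cohomology and Selmer groups}\label{sec:selmer}
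\subsection{Local conditions}
Let $N\le N'$ be positive integers. Put
\[
M=B[p^N],\qquad F_m=K_\chi(A[p^m],\mu_{p^m}),\qquad H=G_{K_\chi\Omega},
\]
and write $G_{S'}$ for the Galois group of the maximal extension of $F$ unramified outside $S'$.

Since $-1$ is not a power of $p$ modulo $q$, there is $\kappa\in\Z[\zeta]\otimes\Z_p$ with $\kappa^2=1$ and $\bar\kappa=-\kappa$. So $\sigma\kappa=\eta(\sigma)\kappa\sigma$ on $M$. By \eqref{eq:product}, $G_F/H$ has a normal subgroup of order prime to $p$ that acts on $M$ as $\langle\zeta\rangle$ and fixes $\mu_{p^\infty}$. This has the following consequences.
\begin{itemize}
\item[(a)] $M$ and $M^*$ have no $G_K$-invariants, and restriction to $H$ is injective on $H^1(F,M)$ and $H^1(F,M^*)$.
\item[(b)] Every Galois submodule is stable under $\kappa$. Every $G_F$-equivariant bilinear map $b:M\times M\to\mu_{p^N}$, which we call simply a \emph{form}, satisfies $b(\kappa u,v)=-b(u,\kappa v)$.
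\end{itemize}
For families of local classes, put $[y,y']_b=\sum_w\inv_wb(y_w\cup y'_w)$. This pairing is symmetric if $b$ is alternating.

If $w$ is one of the two inert places attached to $j$, then $D_w$ fixes $1\in\Z[\zeta]$ by \eqref{eq:Dw}, and we put
\[
x_w=\delta(P_j\otimes1)\in H^1(F_w,M).
\]
At all other places put $x_w=0$. For any form $b$, the map $(u,v)\mapsto b(u\otimes1,v\otimes1)$ on $A[p^N]$ is $G_\Q$-equivariant by \eqref{eq:product}. Hence (\textbf{rec}) gives
\begin{equation}\label{eq:iso}
[x,x]_b=0 .
\end{equation}

For each $N$, fix $\varsigma_N\in G_{F_N(\mu_{p^\infty})}$ that does not have the eigenvalue $1$ on $T_pA\otimes\Q_p$. To see that it exists, note that $\Gal(\Omega/\Q(\mu_{p^\infty}))$ acts semisimply on each constituent, and with infinite image by purity. So on each constituent the analytic function $\det(1-\sigma)$ does not vanish identically near the identity, and neither does the product of these functions.

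\begin{defn}
A prime $\ell\notin S$ of $F$ is \emph{admissible} if it is equipped with a Frobenius element $\Fr_\ell\in G_F$ that agrees with $\varsigma_N$ on $F_{N'}$. It is \emph{free} if it splits completely in $K(A[p^{N'}],\mu_{p^{N'}})$ but not in $K_\chi$.
\end{defn}

At a free prime, $\Fr_\ell-1$ is invertible on $M$ and $M^*$, so their local cohomology vanishes in all degrees. At an admissible prime both modules are trivial. Having fixed a basis of $\Z_p(1)$, we can choose a generator $\iota_\ell$ of tame inertia such that
\begin{equation}\label{eq:tame}
\inv_\ell(h\cup d)=\langle h(\iota_\ell),d(\Fr_\ell)\rangle-\langle h(\Fr_\ell),d(\iota_\ell)\rangle .
\end{equation}

\begin{defn}
Let $Q$ be a finite set of admissible primes, each with an integer $t_\ell$. For $m\le N$, let $\Sel_Q(B[p^m])$ consist of the $h\in H^1(G_{S\cup Q},B[p^m])$ that lie in the Kummer image at $S$ and satisfy $h(\Fr_\ell)=t_\ell h(\iota_\ell)$ for $\ell\in Q$. A \emph{datum} is such a set $Q$ together with $c\in\Sel_Q(M)$ such that $c(H)=M$ and $c_w=x_w$ for all $w\in S$.
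\end{defn}

Let $\psi_\ell:G_{F_\ell}\to\Z/p^{N'}$ be the character with $\psi_\ell(\Fr_\ell)=t_\ell$ and $\psi_\ell(\iota_\ell)=1$. The condition at $\ell$ says that $h_\ell\in\psi_\ell\otimes B[p^m]$. By (a), we have
\begin{equation}\label{eq:cart}
\Sel_Q(B[p^m])=\Sel_Q(M)[p^m].
\end{equation}
In this section, \emph{bounded} means bounded independently of $N$ and $N'$. By (a) again, $H^1(G_{S'},M)$ and $H^1(G_{S'},M^*)$ have boundedly many generators if $\#S'$ is bounded.

\subsection{A class with prescribed localizations}
\begin{proposition}\label{prop:doubling}
There is a datum with $\#Q$ bounded and all $t_\ell=0$.
\end{proposition}
\begin{proof}
By (a) and Chebotarev, we can add boundedly many primes to $S$ and obtain $S'$ such that $H^1(G_{S'},M)$ injects into $\bigoplus_{w\in S'}H^1(F_w,M)$. Put $\cD=H^1(G_{S'},M^*)$ and $\langle x,d\rangle=\sum_{w\in S'}\inv_w(x_w\cup d)$. The functionals $d\mapsto\langle v,d(\sigma)\rangle$, with $v\in M$ and $\sigma\in\varsigma_NH$, separate the points of $\cD$. So there are boundedly many $v_i\in M$ and $\sigma_i\in\varsigma_NH$ with
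\begin{equation}\label{eq:PT}
\langle x,d\rangle+\sum_i\langle v_i,d(\sigma_i)\rangle=0\qquad(d\in\cD).
\end{equation}
After adding pairs of terms that cancel, we may assume that the $v_i$ generate $M$ as a group.

Let $F^\dagger$ be the maximal abelian extension of $F_{N'}$ of exponent $p^N$ that is unramified outside $S'$. A \emph{tuple} $\ul=(\ell_i)$ will mean a family of distinct admissible primes outside $S'$ with $\Fr_{\ell_i}=\sigma_i$ on $F^\dagger$. By \eqref{eq:PT} and Poitou--Tate duality, there is a unique $h=h_\ul\in H^1(G_{S'\cup\ul},M)$ with localization $x$ at $S'$ and with $h(\iota_{\ell_i})=v_i$. Call the family $u_i=h(\Fr_{\ell_i})$ the \emph{colour} of $\ul$.

\emph{Step 1.} Fix $\ul$, and put $\cD_\ul=H^1(G_{S'\cup\ul},M^*)$. Let $F_\ul/F^\dagger$ be the extension cut out by $h$ and $\cD_\ul$. Its group $U$ is generated by the inertia groups above $\ul$, and $h(U)=M$. We claim that the $\sigma_i|_{F^\dagger}$ have extensions $\sigma_i'$ to $F_\ul$ such that $h(\sigma_i')=-u_i$ and the functional
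\[
\Theta(d)=\langle x,d\rangle+\sum_i\langle u_i,d(\iota_{\ell_i})\rangle+\sum_i\langle v_i,d(\sigma'_i)\rangle
\]
vanishes on $\cD_\ul$.

Start with any extensions satisfying the first condition. Then $\Theta$ kills $\cD$, by \eqref{eq:PT}. It also kills $\alpha h$ for every $\alpha\in\Hom_{G_F}(M,M^*)$. Indeed, adding $\sum_w\inv_w(h\cup\alpha h)=0$ to $\Theta(\alpha h)$ and using \eqref{eq:tame} leaves $2\langle x,\alpha x\rangle$, which is zero by \eqref{eq:iso}. Now let $U_0=\ker(h|_U)$. If $d(U_0)=0$, then $d$ agrees on $U$ with some $\alpha h$, so $d-\alpha h\in\cD$ and $\Theta(d)=0$. Since the $v_i$ generate $M$, these $d$ form the common kernel of the group of functionals $\sum_i\langle v_i,d(\upsilon_i)\rangle$ with $\upsilon_i\in U_0$. Hence $\Theta$ belongs to that group, and changing the $\sigma_i'$ by elements of $U_0$ proves the claim.

\emph{Step 2.} Let $\ul'$ be a tuple disjoint from $\ul$ with $\Fr_{\ell_i'}=\sigma_i'$ on $F_\ul$. Since $\Theta=0$, Poitou--Tate duality gives $h'\in H^1(G_{S'\cup\ul'},M)$ with localization $x$ at $S'$, with $h'(\iota_{\ell_i'})=v_i$, and with $h'(\Fr_{\ell_i})=-u_i$. By uniqueness, $h'=h_{\ul'}$. If $\ul'$ has the same colour as $\ul$, then $c=(h+h')/2$ vanishes on $\Fr_\ell$ for all $\ell\in Q=\ul\cup\ul'$. Moreover $c(H)=M$, since $\iota_{\ell_i}\in H$. So $(Q,c)$ is a datum.

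\emph{Step 3.} Call a colour persistent if, for every finite set of primes, it is attained by a tuple avoiding that set. There are finitely many colours, so all tuples avoiding a certain finite set have persistent colour. Choose pairwise disjoint tuples, one of each persistent colour. Their fields $F_\ul$ are linearly disjoint over $F^\dagger$, because their groups are generated by inertia at disjoint sets of primes. By Chebotarev, a single tuple $\ul'$ of large primes satisfies the Frobenius condition of Step 2 for all of them. Its colour matches one of theirs.
\end{proof}

\subsection{Bounding the Selmer group}
\begin{proposition}\label{prop:bound}
There is a constant $C$ with the following property. For infinitely many $N$, there are infinitely many $N'$ admitting a datum with
\[
\#Q\le C,\qquad \length\Sel_Q(M)\le\tfrac12g_BN+C .
\]
\end{proposition}
\begin{proof}
Fix a non-principal ultrafilter on the positive integers. Let $\mathscr U$ be its square, so that a statement holds for $\mathscr U$-almost all $(N,N')$ if, for almost all $N$, it holds for almost all $N'$. We consider families of data indexed by $(N,N')$ in which $\#Q$ and the $t_\ell$ are constant. Proposition \ref{prop:doubling} provides one. For fixed $m$ the groups $\Sel_Q(B[p^m])$ have bounded order, and we put
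\[
\bS=\varprojlim_m\prod_{\mathscr U}\Sel_Q(B[p^m]),\qquad \bS\otimes\Qpb=\bigoplus_i\bS_i ,
\]
where the decomposition corresponds to the $W_i$. The module $\bS$ is free of finite rank over $\Z_p$. By \eqref{eq:cart}, we have $\length\Sel_Q(M)\le N\operatorname{rank}\bS+O(1)$ almost everywhere. So it suffices to arrange that $\dim\bS_i=1$ for all $i$. The classes $c$ define an element of $\bS$ whose components $c_i$ are all non-zero, since $c(H)=M$.

\emph{Step 1: each $\dim\bS_i$ is odd.} In the limit, the $i$-component of the local cohomology at an admissible prime is $W_i\oplus W_i$, through the values on $\Fr_\ell$ and $\iota_\ell$. By \eqref{eq:tame} it is a non-degenerate quadratic space. It contains the connected family of Lagrangians
\[
\cF_t=\{(tv,v):v\in W_i\},\qquad \cF_\infty=W_i\oplus0\qquad(t\in\mathbb P^1).
\]
Relax the conditions at any subset of $Q$. The image $\cI$ of the resulting limit Selmer group in the sum of these local spaces is Lagrangian. Indeed, at each level $p^m$ the images for $B$ and $B^\vee$ are exact annihilators, their lengths are $m$ times the limit ranks up to a bounded error by the analogue of \eqref{eq:cart}, and a polarization identifies the limits after inverting $p$. The parity of the dimension of the intersection of two Lagrangians is constant in a connected family. We may therefore replace every $t_\ell$ by $\infty$, and Proposition \ref{prop:heegner}(i) gives the claim.

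\emph{Step 2: choice of a new prime.} Suppose that $\dim\bS_{i_0}\ge3$, and choose $s,s'\in\bS_{i_0}$ such that $c_{i_0},s,s'$ are independent. A family $\sigma$ of elements of $G_{F_N}$ defines an evaluation map $\ev_\sigma\in\bigoplus_i\Hom(\bS_i,W_i)$. Families in $H$ give a $\Z_p[G_F]$-module of such maps, with no common kernel by (a). Since the $W_i$ are irreducible and distinct, this module spans the whole space. Hence its elements that kill $c$ are Zariski dense in the subspace of maps that kill $c$.

If $\ev_\sigma(c)=0$, then $c(\sigma)\in p^mM$ with $m\to\infty$ along $\mathscr U$. Multiplying $\sigma$ by $p^m$-th powers of elements of $H$ achieves $c(\sigma)=0$ without changing $\ev_\sigma$. The coset $\varsigma_NH$ also contains an element on which $c$ vanishes. So there is a family $\sigma\in\varsigma_NH$ with
\[
c(\sigma)=0,\qquad\langle\ev_\sigma s,\ev_\sigma s'\rangle\ne0 .
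\]
Choose a new admissible prime $\ell$ whose Frobenius agrees with $\sigma$ on the field cut out by $\Sel_Q(M)$. Then $c_\ell=0$, so $(Q\cup\{\ell\},c)$ is a datum for every value of $t=t_\ell$.

\emph{Step 3: choice of $t$.} Relax the condition at $\ell$ alone, with image $\cI\subset W_i\oplus W_i$. Adding $\ell$ changes $\dim\bS_i$ by $\dim(\cI\cap\cF_t)-\dim(\cI\cap\cF_\infty)$. Here $\cI\cap\cF_t$ is the kernel of
\[
\cI\longrightarrow W_i,\qquad(u,v)\longmapsto v-t^{-1}u .
\]
At $t=\infty$ this map has kernel $W_i'\oplus0$ and image $W_i'^{\perp}$, where $W_i'=\ev_\sigma(\bS_i)$. Its rank at a general $t$ is at least its rank at $\infty$. It is strictly larger if the derivative $W_i'\to W_i/W_i'^\perp$ is non-zero, which is the case for $i=i_0$. So a suitable integer $t$ lowers $\operatorname{rank}\bS$. After finitely many repetitions, all $\bS_i$ have dimension one.
\end{proof}

\section{Anticyclotomic deformations and specialization}\label{sec:deform}
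In this section we fix an integer $k_0\ge1$, assume that $N'\ge2N+k_0$, and fix a datum $(Q,c)$. The assumption ensures that
\begin{equation}\label{eq:period}
(1+X)^{p^{N'-N}}\equiv1\pmod{(p^N,X^{k_0+1})}.
\end{equation}

\subsection{Anticyclotomic characters}
Let $\mathfrak F=\{\sigma\in G_{K\Omega}:\chi(\sigma)\ne1\}$. This set generates $G_{K\Omega}$, and a prime whose Frobenius is close to an element of $\mathfrak F$ is free. We call a cohomology class $e$ with values in a finite module $E^*$ \emph{invisible} if $e(\sigma)\in(\sigma-1)E^*$ for all $\sigma\in\mathfrak F$.

\begin{lemma}\label{lem:PT}
Let $S'\supset S$ be finite, and let $E$ be a finite $\Z_p[G_{S'}]$-module. If a family in $\bigoplus_{w\in S'}H^1(F_w,E)$ is orthogonal to all invisible classes in $H^1(G_{S'},E^*)$, then it is the localization of a global class that is ramified outside $S'$ only at free primes.
\end{lemma}
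\begin{proof}
By Chebotarev, each of the finitely many classes that are not invisible has non-zero localization at some free prime outside $S'$. Allow ramification at these primes and apply Poitou--Tate duality.
\end{proof}

By a \emph{character} we mean a cocycle $\phi:G_F\to(\Z/p^{N'})(\eta)$ with $\phi(\tau)=0$. Every cohomology class has a unique such representative, and its restriction to $G_K$ cuts out an anticyclotomic extension. By \eqref{eq:Dw}, if the class is trivial at $w$, then $\phi$ vanishes on $D_w$.

For $E=(\Z/p^{N'})(\eta)$, an invisible class vanishes on $G_{K\Omega}$. It is then zero, since the normal subgroup $\Gal(K\Omega/F\Omega)$ of order two acts on $E^*$ by $-1$. So, by Lemma \ref{lem:PT}, characters can be prescribed at finitely many places, at the cost of ramification at free primes.

Let $R$ be a finite quotient of $(\Z/p^N)[X_0,\dots,X_s]$ by a monomial ideal, with $(1+X_i)^{p^{N'}}=1$ in $R$. Given characters $\phi_i$, let $M_R$ be $M\otimes R$ with $\sigma\in G_F$ acting as
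\[
\prod_i(1+X_i)^{\kappa\phi_i(\sigma)}\circ(\sigma\otimes1).
\]
The powers are defined separately on the two eigenspaces of $\kappa$. The module $M_R$ is an iterated extension of copies of $M$, so it has no local cohomology at free primes.

We now choose a finite set $\Sigma$ of inert primes outside $S$, split completely in $F_N/K$, such that
\begin{equation}\label{eq:Sigma}
H^1(G_{S\cup Q},M^*)\longrightarrow\bigoplus_{w\in\Sigma}H^1(F_w,M^*)\quad\text{is injective.}
\end{equation}
This is possible by Chebotarev. For if $d\ne0$, then $d(H)$ is non-zero and $\kappa$-stable, so $d((\tau\sigma)^2)=(1+\tau)d(\sigma)\neq0$ for some $\sigma\in H$.

For $w\in\Sigma$, regard local classes as homomorphisms on $K_w^\times$. Those that kill a fixed uniformizer of $F_w$ make up a complement $H^1_{\rm tr}(F_w,M)$ to the unramified classes. Both summands are isotropic for every form, since each consists of multiples of one character of $K_w^\times$ and $p$ is odd. Put
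\[
\cR=\bigoplus_{w\in\Sigma}H^1_{\rm tr}(F_w,M),\qquad
\cA=\{\rho\in\cR:[\rho,c]_b=0\text{ for all alternating forms }b\}.
\]
If the $\phi_i$ are trivial at $\Sigma$, the \emph{residue} of a class in $H^1(F,M_R)$ is the component in $\cR\otimes R$ of its localization at $\Sigma$.

A character is \emph{auxiliary} if it is trivial at $S\cup Q\cup\Sigma$ and ramified only at free primes. A \emph{lift} is a class in $H^1(F,M_R)$ that reduces to $c$ and is unramified outside $S\cup Q\cup\Sigma$ and the free primes.

\subsection{First-order deformations}
\begin{lemma}\label{lem:first}
Let $R=(\Z/p^N)[X_1,\dots,X_s]/(X_1^2,\dots,X_s^2)$. Let $\phi_1,\dots,\phi_s$ be auxiliary characters that map $H$ onto $(\Z/p^{N'})^s$. Let $\tilde c\in H^1(F,M_R)$ be a lift whose localization at $\Sigma$ lies in $c+\cR\otimes R$, and let $y\in\cA\otimes R$.

Then there are an auxiliary character $\phi=\phi_{s+1}$, with $\phi_1,\dots,\phi_{s+1}$ mapping $H$ onto $(\Z/p^{N'})^{s+1}$, and a lift over $R[X_{s+1}]/(X_{s+1}^2)$ whose localization at $w\in S\cup Q\cup\Sigma$ is
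\[
\tilde c_w+X_{s+1}(y_w-n_w\kappa\tilde c_w).
\]
Here $y_w=0$ for $w\notin\Sigma$, and $n_w$ is an integer that is zero unless $w$ splits in $K$.
\end{lemma}
\begin{proof}
Let $H_R$ be the common kernel of the $\phi_i$ on $H$. Statements (a) and (b) hold for $M_R$ and $H_R$, with the same proof. We have $c(H_R)=M$, because $G_K$ acts trivially on $M/c(H_R)$. The subgroup $\tilde c(H_R)$ is stable under $\kappa$ and $H$, hence under $R$. So $\tilde c(H_R)=M_R$ by Nakayama's lemma.

\emph{Step 1: $[y,\tilde c]_b=0$ for every alternating form $b$ on $M_R$.} Invariance under $H$, together with (b), shows that the operators in $R$ are self-adjoint for $b$. Hence $b(u\otimes r,v\otimes r')=b_{rr'}(u,v)$, where each $b_r$ is an alternating form on $M$. The claim now follows from the definition of $\cA$ and the isotropy of $\cR$.

\emph{Step 2: the invisible classes.} Represent $\tilde c$ by a cocycle. Let $E=M_R\oplus\Z/p^{N'}$, with the action
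\[
\sigma(u,n)=\bigl(\sigma u+n\eta(\sigma)\kappa\tilde c(\sigma),\ \eta(\sigma)n\bigr).
\]
Then $E^*$ is an extension of $M_R^*$ by $\mu:=\mu_{p^{N'}}(\eta)$. Let $e\in H^1(F,E^*)$ be invisible, with image $d\in H^1(F,M_R^*)$. Let $H_0=\ker(\tilde c|_{H_R})$, which acts trivially on $E^*$.

Fix $\sigma_0\in\mathfrak F$. Then $\sigma_0-1$ kills $\mu$ and is invertible on $M_R^*$, so $(\sigma_0-1)E^*$ meets $\mu$ trivially. Since $H_0\sigma_0\subset\mathfrak F$, the Galois submodule $e(H_0)$ lies in $(\sigma_0-1)E^*$. For $\sigma\in H_R$, the operator $\sigma-1$ on $E^*$ is projection to $M_R^*$ followed by pairing with $-\kappa\tilde c(\sigma)$, with values in $\mu$. As $\tilde c(H_R)=M_R$, every non-zero submodule of $E^*$ meets $\mu$. Therefore $e(H_0)=0$.

It follows that $d=\alpha\tilde c$ on $H_R$, and hence as a class, for some $\alpha\in\Hom_{G_F}(M_R,M_R^*)$. Put $b(u,v)=\langle u,\alpha v\rangle$. Since $H_R/H_0$ is abelian, $(\sigma-1)e(\sigma')=(\sigma'-1)e(\sigma)$ for $\sigma,\sigma'\in H_R$. This says that $b(\kappa u,v)=b(\kappa v,u)$, so $b$ is alternating by (b). By Step 1, $y$ is orthogonal to $d$.

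\emph{Step 3: construction.} Let $S'$ consist of $S\cup Q\cup\Sigma$ and the primes at which some $\phi_i$ ramifies. Invisible classes vanish on $H_0$, so they are unramified outside $S'$ and finite in number. Choose a free prime $\ell_0\notin S'$ at which they are all trivial. Note that $H^1(F_{\ell_0},E)\cong H^1(F_{\ell_0},\Z/p^{N'})$. By Step 2 and Lemma \ref{lem:PT}, there is a cocycle $(c'',\phi)$ with values in $E$ such that:
\begin{itemize}
\item its class at each $w\in S'$ is the image of $-y_w$;
\item $\phi$ is totally ramified at $\ell_0$;
\item it is ramified outside $S'$ only at free primes.
\end{itemize}
We normalize it by $\phi(\tau)=0$. The ramification at $\ell_0$ gives the required surjectivity on $H$.

Put $c'=\phi\kappa\tilde c-c''$. The cocycle relation for $(c'',\phi)$ gives
\[
c'(\sigma\sigma')=c'(\sigma)+\sigma c'(\sigma')+\phi(\sigma)\kappa\sigma\tilde c(\sigma'),
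\]
which says that $\tilde c+X_{s+1}c'$ is a cocycle. On $D_w$, the cocycle $(c'',\phi)$ is $(-y_w,0)$ plus the coboundary of some $(u,n_w)$. Since $\phi$ vanishes on $D_w$, we have $n_w=0$ when $w$ does not split. In every case the class of $c'$ at $w$ is $y_w-n_w\kappa\tilde c_w$.
\end{proof}

\subsection{Deformations of higher order}
\begin{proposition}\label{prop:deform}
Let $R=(\Z/p^N)[X]/(X^{k_0})$. There is a character $\psi$ that is trivial at $S\cup\Sigma$, equals $\psi_\ell$ at each $\ell\in Q$, and is otherwise ramified only at free primes, for which $c$ has a lift in $H^1(F,M_R)$ with residue zero and localization $x\otimes1$ at $S$.
\end{proposition}
\begin{proof}
\emph{Step 1: the square-free terms.} Let $\nu$ be a large integer. For each $\rho\in\cA$ and each $1\le k<k_0$, take $\nu$ sets $I$ of $k$ indices, and put $\rho_I=\rho$. Call these sets blocks, and take them to be pairwise disjoint with union $\{1,\dots,s\}$. Write $X_I=\prod_{i\in I}X_i$.

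Apply Lemma \ref{lem:first} $s$ times. Take $y=\rho_IX_{I\setminus\{i\}}$ when the new index $i$ is the largest element of a block $I$, and $y=0$ otherwise. This gives auxiliary characters $\phi_1,\dots,\phi_s$ and a lift modulo $(X_1^2,\dots,X_s^2)$ with residue $\sum_I\rho_IX_I$. Its localization at $S$ is $x\otimes1$, because $x_w=0$ at split places. Its localization at $\ell\in Q$ is a multiple of $\psi_\ell$.

\emph{Step 2: a lift in many variables.} Choose a character $\phi_0$ with the local properties required of $\psi$, and let
\[
R'=(\Z/p^N)[X_0,\dots,X_s]/(X_0,\dots,X_s)^{k_0}.
\]
Reduce the lift of Step 1 to $R'/(X_0,X_1^2,\dots,X_s^2)$. Its localization at $\ell\in Q$ extends to a class over $R'$ of the shape
\begin{equation}\label{eq:cyclic}
\sigma\longmapsto\frac{(1+X_0)^{\kappa\psi_\ell(\sigma)}-1}{X_0}\,v_\ell,\qquad v_\ell\in M\otimes R'.
\end{equation}

We extend the lift to $R'$, with localizations $x\otimes1$ at $S$ and \eqref{eq:cyclic} at $Q$, by adjoining one monomial at a time. The kernel at each stage is $M$. Let $S'$ consist of $S\cup Q\cup\Sigma$ and the free primes used so far. By \eqref{eq:Sigma}, no non-zero class in $H^1(G_{S'},M^*)$ is trivial at $\Sigma$. Duality then shows that $H^2(G_{S'},M)$ injects into the sum of the local groups, and that $H^1(G_{S'},M)$ surjects onto $\bigoplus_{w\in S\cup Q}H^1(F_w,M)$. There is no local obstruction: extensions are given at $S\cup Q$, the modules split at $\Sigma$, and free primes have no cohomology. So a global extension exists at each stage, and it can be corrected at $S\cup Q$.

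\emph{Step 3: specialization.} For $a\in\{0,1\}^s$, substitute $X_0\mapsto X$ and $X_i\mapsto a_iX$. This gives a lift $c_a$ over $R$ for the character $\psi=\phi_0+\sum a_i\phi_i$. Write its residue as $\sum_{k=1}^{k_0-1}r_k(a)X^k$. We must find $a$ with all $r_k(a)=0$. By Step 1,
\begin{equation}\label{eq:top}
r_k(a)=\sum_{\#I=k}\rho_I\prod_{i\in I}a_i+(\text{terms each involving fewer than $k$ of the }a_i).
\end{equation}
We also claim that
\begin{equation}\label{eq:constraint}
r_1(a)=\dots=r_{k-1}(a)=0\quad\Longrightarrow\quad r_k(a)\in\cA .
\end{equation}
Indeed, an alternating form $b$ on $M$ extends $R$-bilinearly to $M_R$, equivariantly by (b). Reciprocity gives $[c_a,c_a]_b=0$ in $R$. The places in $S$ contribute a constant. At $\ell\in Q$, by \eqref{eq:period}, the module and the cocycle \eqref{eq:cyclic} are inflated from the quotient $\Z/p^{N'-N}$ of the image $\Z/p^{N'}$ of $\psi_\ell$. Inflation between these two cyclic groups is zero on $H^2(-,\Z/p^N)$, so $\ell$ contributes nothing. The coefficient of $X^k$ therefore comes from $\Sigma$, and it equals $2[r_k(a),c]_b$. This proves \eqref{eq:constraint}.

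\emph{Step 4: counting.} Choose $a$ uniformly at random, and let $\pi_k$ be the probability that $r_1(a)=\dots=r_k(a)=0$, with $\pi_0=1$. Then $\pi_k$ is the average, over complex characters $\xi$ of $\cR$, of
\[
\mathbb E\bigl[\mathbf 1_{r_1=\dots=r_{k-1}=0}\cdot\xi(r_k)\bigr].
\]
By \eqref{eq:constraint}, the $\xi$ that are trivial on $\cA$ contribute $\pi_{k-1}/\#\cA$.

For any other $\xi$, pick $\rho\in\cA$ with $\omega=\xi(\rho)\ne1$. Write the variables in the $\nu$ blocks attached to $(\rho,k)$ as the rows of a $\nu\times k$ matrix $(a_{mi})$, and fix all the other variables. Expand the indicator function as an average of characters. By \eqref{eq:top}, each resulting term is $\omega^{\sum_m\prod_ia_{mi}}$ times a product of functions of modulus one, each independent of at least one column. As in \cite{BNS}, one application of the Cauchy--Schwarz inequality for each column removes these functions. The $2^k$-th power of the absolute value of the expectation is thus at most
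\[
\mathbb E_{a,a'}\,\omega^{\sum_m\prod_i(a_{mi}-a'_{mi})}=\bigl(1-2^{-k}(1-\operatorname{Re}\omega)\bigr)^\nu .
\]
This tends to zero as $\nu\to\infty$, while $\cR$ stays fixed. Hence $\pi_k\to(\#\cA)^{-k}$ for each $k<k_0$, and $\pi_{k_0-1}>0$ for large $\nu$.
\end{proof}

\section{Main theorems}\label{sec:main}
\subsection{From Selmer classes to points}\label{sec:points}
\begin{lemma}\label{lem:newton}
Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$, and let $\theta\in\mathcal O[[X]]$ have constant term of normalized valuation $m<\infty$. For all but at most $m$ integers $i\ge1$, we have $|\theta(z-1)|\ge|\theta(0)|$ for every $z$ of order $p^i$.
\end{lemma}
\begin{proof}
The inequality can fail only if minus the valuation of $z-1$ is a slope of the Newton polygon of $\theta$. That polygon has at most $m$ negative slopes.
\end{proof}

\begin{proposition}\label{prop:points}
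Let $n\ge1$. There are a cyclic $p$-extension $L/K$ split above $S$, with group $G=\langle\gamma\rangle$, an integer $a<\#G/2$, and a point $\mathbf P\in B(L)$ such that, for each place $w$ of $K$ above $S$, the localization of $\delta\mathbf P$ is
\[
x_w\otimes(\gamma-1)^a\in H^1(K_w,B[p^n])\otimes\Z[G].
\]
\end{proposition}
\begin{proof}
Let $C$ be as in Proposition \ref{prop:bound}, and fix one of the integers $N$ that it provides, with $N>2n(2C+1)$. We will choose $k_0$ below, and then a sufficiently large $N'$ admitting a datum as in that proposition. In this proof, \emph{bounded} means bounded independently of $k_0$, $N'$ and the choices that depend on them.

Take $\psi$ from Proposition \ref{prop:deform}. For $j\le N'$, let $L_j/K$ be the extension of degree $p^j$ cut out by $\psi$, with group $G_j$. It is totally ramified at the primes above the non-empty set $Q$. By (a), $B(L_j)[p]=0$. Let $\Lambda=\Z_p[[X]]$ act through $X\mapsto\gamma-1$, where $\psi(\gamma)=1$.

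\emph{Step 1: a lower bound for ranks.} Fix $\jmath$, $y$ and $y_{L_{N'}}$ as in Proposition \ref{prop:heegner}(ii), with $\mathfrak L$ the set of primes at which $\psi$ ramifies. At a free prime, the Euler factor is congruent to the unit $2-\chi(\mathfrak l)-\chi(\mathfrak l)^{-1}$. At $\ell\in Q$ it is $\jmath(a_\ell)-2$. For large $N'$, this has the same valuation as the non-zero number $\det(1-\varsigma_N)$ on the corresponding constituent. Since $\#Q\le C$, the product of the Euler factors has bounded valuation.

The submodule $B(K)\otimes\Z_p$ of $B(L_{N'})\otimes\Z_p$ is saturated, so it admits a $\Z_p$-linear retraction. Let $\vartheta$ be the composite of the projection to the $\jmath$-component, this retraction, and a fixed linear form that is non-zero on the $\jmath$-component of $y$. After a fixed scaling, $\vartheta$ maps $B(L_{N'})$ into a fixed ring $\mathcal O$. Then
\[
\sum_{\sigma\in G_{N'}}\vartheta(\sigma y_{L_{N'}})\,\sigma
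\]
lifts to an element of $\mathcal O[[X]]$ whose constant term has bounded valuation. Apply Lemma \ref{lem:newton}. For all but boundedly many $i\le N'$, every character of order $p^i$ occurs in each of the $g_B$ components of $B(L_i)\otimes\Qpb$.

\emph{Step 2: an upper bound for Selmer groups.} Let $\cS_j\subset H^1(L_j,M)$ consist of the classes that lie in the Kummer image above $S$ and are unramified outside $S\cup Q$. Let $\cS_j^0$ be the subgroup of classes that are trivial above $Q$. Then $\length(\cS_j/\cS_j^0)\le8g_BNC$.

Let $\cX$ be the Pontryagin dual of $\cS^0_{N'}$. A local class at a prime of $K$ above $\ell\in Q$ dies in $L_{N'}$ exactly when it lies in $\psi\otimes M$. So restriction identifies $\cS_{N'}^0[X]$ with $\Sel_Q(M)\oplus\kappa\Sel_Q(M)\subset H^1(K,M)$. Therefore
\[
m:=\length(\cX/X\cX)\le g_BN+2C .
\]
By lifting a diagonal presentation of $\cX/X\cX$, we write $\cX$ as a quotient of the cokernel of a square matrix over $\Lambda$, of size at most $m$, whose determinant has constant term $p^m$. Let $\Phi_i$ be the $p^i$-th cyclotomic polynomial in $1+X$. By Lemma \ref{lem:newton},
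\[
\length(\cX/\Phi_i\cX)\le m\deg\Phi_i
\]
for all but at most $m$ values of $i$. For every $i$ the length is at most $mN\deg\Phi_i$, since $p^N\cX=0$. Finally, $\length\cS_j^0\le\sum_{i=0}^j\length(\cX/\Phi_i\cX)$.

\emph{Step 3: comparison.} Let $C'$ bound the number of $i$ that are exceptional in Step 1 or Step 2. Choose $t\ge1$ with
\[
p^t\ge(g_BN+2C)N+g_BN+8g_BNC,
\]
and set $j_0=(C'+1)t$ and $k_0=Np^{j_0}$. There is $j$ with $t\le j\le j_0$ such that none of $j-t+1,\dots,j$ is exceptional. For this $j$,
\[
\operatorname{rank}B(L_j)\ge g_B(p^j-p^{j-t}),\qquad \length\cS_j\le mp^j+mNp^{j-t}+8g_BNC .
\]
Hence $Z=\cS_j/\delta B(L_j)$ has length at most $(2C+1)p^j$. The lengths of $p^iZ/p^{i+1}Z$ are non-increasing in $i$, and $p^NZ=0$. So
\[
a:=\length(p^{N-n}Z)\le\frac nN(2C+1)p^j<\frac{p^j}2 ,
\]
and $p^{N-n}X^a$ kills $Z$.

Since $k_0\ge Np^j$, the ring $R$ of Proposition \ref{prop:deform} maps onto $(\Z/p^N)[G_j]$. Composing with inversion on the part where $\kappa=-1$ gives a $G_K$-map $M_R\to M\otimes\Z[G_j]$. By Shapiro's lemma, the lift in Proposition \ref{prop:deform} yields $c_j\in\cS_j$ with localization $x\otimes1$ above $S$. The class $p^{N-n}X^ac_j$ dies in $H^1(L_j,B)$. Equivalently, the reduction of $X^ac_j$ modulo $p^n$ is the Kummer class of a point $\mathbf P\in B(L_j)$. Take $L=L_j$.
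\end{proof}

\begin{theorem}\label{thm:symbols}
Let $(k_j,P_j)$ satisfy \textup{(\textbf{rec})}, and let $n\ge1$ and $r\ge2$. There is $z\in T(A)$ such that, for every $v\in S_0$,
\[
z\equiv\sum_{v_j=v}\{P_j\}^r_{k_j/\Q_v}\pmod{p^nT(A_{\Q_v})}.
\]
\end{theorem}
\begin{proof}
Take $L$, $a$ and $\mathbf P$ from Proposition \ref{prop:points}. Put $L'=LK_\chi$, so that $B(L)\subset A(L')\otimes\Z[\zeta]$. For additive maps $\alpha_i:\Z[\zeta]\to\Z$ and elements $\theta_i\in\Z[G]$, consider
\[
z'=\{\alpha_1(\theta_1\mathbf P),\dots,\alpha_r(\theta_r\mathbf P)\}_{L'/\Q}.
\]
Its localization at $v\in S_0$ is the sum of the local symbols at the places of $L'$ above $v$. Above a place of $F$ that splits in $K$, the entries are divisible by $p^n$.

An inert place attached to $j$ splits completely in $L'/K$, and the places above it are indexed by $(\xi,\sigma)\in\langle\zeta\rangle\times G$. Modulo $p^n$, the $i$-th entry at such a place is $\alpha_i(\xi)\theta'_i(\sigma)P_j$, where $\theta_i'=\theta_i(\gamma-1)^a$ is regarded as a function on $G$. There are two inert places for each $j$, and the completion of $K$ at each is quadratic over $k_j$. Hence
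\[
z'\equiv4\Bigl(\sum_\xi\prod_i\alpha_i(\xi)\Bigr)\Bigl(\sum_\sigma\prod_i\theta_i'(\sigma)\Bigr)\sum_{v_j=v}\{P_j\}^r_{k_j/\Q_v}\pmod{p^n}.
\]
It remains to make the two factors in parentheses prime to $p$; they do not depend on $v$.

The first factor is multilinear in the $\alpha_i$, so we may test it after extending scalars to $\overline{\FF}_p$. There we take ring homomorphisms $\alpha_i$ with $\prod_i\alpha_i(\zeta)=1$, and the sum is a power of $q$. For the second factor, the ideal $(\gamma-1)^a\FF_p[G]$ has dimension greater than $\#G/2$. It therefore contains $\theta_1',\theta_2'$ with $\sum_\sigma\theta_1'(\sigma)\theta_2'(\sigma)\ne0$. It also contains the constant function $1$, which we use for the remaining $\theta_i'$.
\end{proof}

\subsection{The Albanese kernel}
\begin{theorem}\label{thm:main}
Assume \textup{(\textbf{RM})} and \textup{(\textbf{dim})}. Every $\hat z\in\prod_vT(A_{\Q_v})^\wedge$ that is orthogonal to all the classes $b_\beta$ comes from $T(A)^\wedge$.
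\end{theorem}
\begin{proof}
By Lemma \ref{lem:good}, only the primes in $S_0$ contribute. Let $n=n_0+1$, with $n_0$ as in Lemma \ref{lem:n0}. Modulo $p^n$ we can write $\hat z=z_2+\dots+z_g$, where $z_r$ is a finite sum of local symbols $\{P_j\}^r_{k_j/\Q_{v_j}}$. Here we have repeated terms so that all coefficients equal one.

By \eqref{eq:eval} and Lemma \ref{lem:n0}, the points occurring in $z_2$ satisfy (\textbf{rec}). So $z_2$ is global modulo $p^n$, by Theorem \ref{thm:symbols}.

For $3\le r\le g$, take a primitive root $m$ modulo $p$ and a positive integer $t\equiv-m^2\pmod{p^{n_0}}$. Replace each $P_j$ in $z_r$ by the point $mP_j$ together with $t$ copies of $P_j$. The new family satisfies (\textbf{rec}) by Lemma \ref{lem:n0}, so $(m^r+t)z_r$ is global modulo $p^n$. As $0<r-2<p-1$, the integer $m^r+t\equiv m^r-m^2$ is prime to $p$.

Thus $\hat z=z^{(0)}+p^{n_0+1}\hat z'$ with $z^{(0)}\in T(A)$. By Lemma \ref{lem:n0}, the element $p^{n_0}\hat z'$ is again orthogonal to every $b_\beta$. Iterating gives $\hat z=\sum_{i\ge0}p^iz^{(i)}$ with $z^{(i)}\in T(A)$, and this series converges in $T(A)^\wedge$.
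\end{proof}

\subsection{Arithmetic applications}
\begin{theorem}\label{thm:app}
Assume \textup{(\textbf{RM})} and \textup{(\textbf{dim})}.
\begin{itemize}
\item[i)] The complex \eqref{eq:E} is exact for the Kummer variety $Y$ of $A$.
\item[ii)] If the $p$-primary Tate--Shafarevich group of $A/\Q$ is finite, then \eqref{eq:E} is exact for $A$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\hat z$ be an adelic class orthogonal to the Brauer group. Orthogonality to $\Br(\Q)\{p\}$ shows that its local degrees coincide in $\Z_p$. Both $A$ and $Y$ have rational points, so we may assume that the degree is zero.

For (i), let $\pi:\widetilde A\to Y$ be the double cover by the blow-up of $A$, which has the same Chow group of zero-cycles and the same Brauer group as $A$. The class $\pi^*\hat z$ is invariant under $[-1]$, so its middle component in \eqref{eq:decomp} vanishes. It is orthogonal to $\Br(A)\{p\}$, because $\pi^*$ is adjoint to corestriction. It is therefore global by Theorem \ref{thm:main}, and so is $\hat z=\frac12\pi_*\pi^*\hat z$.

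For (ii), the Brauer classes coming from $H^1(\Q,A^\vee)$ pair with a zero-cycle of degree zero through the Tate pairing with its Albanese image. By the Cassels--Tate exact sequence and the finiteness hypothesis, the middle component of $\hat z$ comes from $A(\Q)\otimes\Z_p$. Subtract it and apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
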